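\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\boatstar}{{\bigstar}}
\newcommand{\robinson}{{\blacktriangle}}
\newcommand{\kitedart}{{\spadesuit}}
\newcommand{\rhombus}{{\blacklozenge}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\dg}{^\circ}

\begin{document}

\title[Exact Jumps of the IDS for Penrose Tilings]{Exact Jumps of the Integrated Density of States for Laplacians on Penrose Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
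Damanik, Embree, Fillman, and Mei showed that the integrated density of states of the tile Laplacian is discontinuous for four versions of the Penrose tiling. For the kite--dart tiling we determine the discontinuities completely. There are exactly two, at the energies $(11\pm\sqrt5)/2$, and each has size $(9\sqrt5-20)/5$. The larger energy is the top of the spectrum, and the spectrum has a gap around the energy $6$. For the boat--star and Robinson triangle tilings we prove that the number of discontinuities is finite. For the rhombus tiling we prove that the known lower bound on the jump at energy $6$ is an equality. None of the proofs uses a computer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Prologue}
The Laplacian on an aperiodic tiling can have eigenfunctions of finite support. Klassert, Lenz, and Stollmann \cite{KLS} showed that their energies are exactly the points at which the integrated density of states (IDS) jumps. For hopping between the tiles of the Penrose rhombus tiling, such eigenfunctions were studied in the 1980s by Fujiwara, Arai, Tokihiro, and Kohmoto \cite{FATK}. Damanik, Embree, Fillman, and Mei \cite{DEFM} found them for the boat--star, Robinson triangle, kite--dart, and Ammann--Beenker tilings as well. They concluded that all five models have a discontinuous IDS, and they bounded some of the jumps from below.

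One eigenfunction suffices to produce a jump. To compute the jump, or to rule out others, one has to control eigenfunctions whose supports are arbitrarily large. This is identified in \cite[Remark~1.7]{DEFM} as the main obstacle to exact results. He and Li \cite{HeLi} recently showed that passing to a suitable mutually locally derivable tiling can remove all jumps, or create an arbitrarily large finite number of them. Their constructions change the graph. Here we keep the classical tilings, and for kites and darts we overcome the obstacle at every energy.

\subsection{Setting and Results}
The graph $\Gamma$ of a tiling has the tiles as its vertices, and two tiles are adjacent if they share an edge. Its Laplacian is
\[
[\Delta\psi](v)=\sum_{u\sim v}\big(\psi(v)-\psi(u)\big).
\]
We write $\calA$ for the adjacency operator and $\Sigma$ for the spectrum of $\Delta$. Let $V_L$ be the set of tiles in $[-L,L]^2$, and let $\Delta_L$ be the Laplacian of the graph induced on $V_L$. The IDS is
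\begin{equation}\label{eq:ids}
k(E)=\lim_{L\to\infty}\frac{\#\{\text{eigenvalues of $\Delta_L$ that are at most $E$}\}}{\#V_L}.
\end{equation}
As in \cite{DEFM}, the subscripts $\boatstar$, $\robinson$, $\rhombus$, $\kitedart$ indicate the boat--star, Robinson triangle, rhombus, and kite--dart tilings, and $\varphi=(1+\sqrt5)/2$. Theorem~1.2 of \cite{DEFM} states that each of the four functions $k_\square$ is discontinuous. Our main result is the exact form of this statement for $k_\kitedart$.

\begin{theorem}\label{t:kd}
The function $k_\kitedart$ is discontinuous at $6-\varphi$ and $5+\varphi$ and nowhere else. At each of these two energies,
\[
k_\kitedart(E+)-k_\kitedart(E-)=\frac{9\sqrt5-20}{5}=0.024922\ldots .
\]
\end{theorem}

The proof also gives information about the spectrum.

\begin{theorem}\label{t:spec}
We have $\max\Sigma_\kitedart=5+\varphi$ and $6\notin\Sigma_\kitedart$. In particular, $\Sigma_\kitedart$ has a gap.
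\end{theorem}

For each of the other three tilings we obtain a part of the analogue of Theorem~\ref{t:kd}.

\begin{theorem}\label{t:rh}
For the rhombus tiling,
\[
k_\rhombus(6+)-k_\rhombus(6-)=\frac{70-31\sqrt5}{10}=0.068189\ldots .
\]
\end{theorem}

\begin{theorem}\label{t:finite}
The functions $k_\boatstar$ and $k_\robinson$ have only finitely many discontinuities.
\end{theorem}

\begin{remark}
These theorems relate to earlier work as follows.
\begin{enumerate}
\item[(a)] The two energies in Theorem~\ref{t:kd} were discovered in \cite{DEFM}. The largest finite-volume approximation of the jump reported there is $0.024419\ldots$, and it was observed there that $5+\varphi$ seems to be the top of the spectrum.
\item[(b)] Theorems~\ref{t:kd} and~\ref{t:finite} answer the finiteness part of \cite[Question~8.5]{DEFM} for three of the Penrose models. Theorem~\ref{t:spec} answers the kite--dart versions of \cite[Question~8.3]{DEFM} and of the first part of \cite[Question~8.8]{DEFM}. For computational approaches to the spectra and gaps of planar quasicrystals, see \cite{CEF,HMT}.
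\item[(c)] The number in Theorem~\ref{t:rh} is not new. Both it and the strings of rhombi used in our proof go back to \cite{FATK}, where the number is reported as exact. In \cite{DEFM} it is treated as a lower bound, and large eigenfunctions are exhibited that appeared to be missing from \cite{FATK}. We give a short proof that the count is complete.
\item[(d)] We do not decide whether the lower bounds of \cite{DEFM} for the boat--star, Robinson triangle, and Ammann--Beenker tilings are sharp.
\end{enumerate}
\end{remark}

Theorem~\ref{t:kd} is proved in three steps. First, the eigenvalue equation at $5+\varphi$ reproduces itself on the inflated tiling, which makes the jump the sum of a geometric series. Second, an inspection of the top of the support of an eigenfunction leaves $6$ as the only other possible energy. Third, we show that $6$ lies in a gap.

\section{Preliminaries}

All functions below may be taken to be real.

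\subsection{Counting Eigenfunctions}
Penrose tilings have finite local complexity and are repetitive with uniform patch frequencies. By a theorem of Lenz and Stollmann \cite{LS}, the limit \eqref{eq:ids} is uniform in $E$ and is the same for all Penrose tilings of a given kind.

\begin{lemma}\label{l:count}
Let $n_L(E)$ be the dimension of the space of solutions of $\Delta\psi=E\psi$ that are supported in $V_L$. Then
\[
k(E+)-k(E-)=\lim_{L\to\infty} n_L(E)/\#V_L .
\]
\end{lemma}

\begin{proof}
By uniform convergence, the jump is the limit of $\dim\ker(\Delta_L-E)/\#V_L$. The operators $\Delta$ and $\Delta_L$ agree on functions that are supported in $V_L$ and vanish on its $O(L)$ boundary tiles. Hence the two dimensions differ by $O(L)$.
\end{proof}

\subsection{The Local Structure of Penrose Tilings}\label{ss:local}
The facts in this subsection and the next are classical; see \cite{dB,GS,Henley} and the survey \cite{Porrier}.

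Let $\calR$ be a Penrose tiling by rhombi with unit edges. Its edges carry de Bruijn's single and double arrows. In each rhombus the two double edges meet at a corner called the \emph{pole}. We call the opposite corner the \emph{tip}, and the other two the \emph{side corners}. The angle at the pole is $72\dg$ in a thick rhombus and $144\dg$ in a thin one. We orient the single edges away from the tips of thick rhombi and toward the tips of thin rhombi.

Erasing the double edges and the poles gives a tiling $\calH$ by \emph{hexagons} (one thick and two thin rhombi), \emph{boats} (three thick and one thin), and \emph{stars} (five thick). Its vertices are of three types:
\begin{itemize}
\item a vertex of type $G$ has five outgoing edges;
\item a vertex of type $J$ has one incoming edge, called a \emph{stem}, which comes from a $G$, and two outgoing edges, which enclose $72\dg$ and end at vertices of type $D$;
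\item a vertex of type $D$ has two incoming edges.
\end{itemize}
With angles as subscripts, the corners of the tiles are, in cyclic order,
\begin{align*}
\text{hexagon }(H):\quad& G_{72},\ J_{144},\ D_{144},\ G_{72},\ D_{144},\ J_{144};\\
\text{boat }(B):\quad& G_{72},\ D_{216},\ J_{72},\ D_{216},\ G_{72},\ J_{144},\ D_{144},\ J_{144};\\
\text{star }(S):\quad& \text{five corners $D_{216}$, alternating with corners $G_{72}$ or $J_{72}$.}
\end{align*}
A corner $D_{216}$ is a \emph{notch}. The vertex at the corner $D_{144}$ of a boat is a \emph{keel}. A keel has two neighbors of type $J$, so it lies in a notch of a star. Every other $D$ has one neighbor of type $J$ and one of type $G$. The five tiles around a $G$ form one of the cyclic words
\begin{equation}\label{eq:G}
HHHHH,\qquad HHBHB,\qquad BBHSH.
\end{equation}
The frequencies of these objects, per rhombus of $\calR$, are
\begin{equation}\label{eq:freq}
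\begin{array}{cccccc}
D&J&G&H&B&S\\ \hline
\rule{0pt}{13pt}\varphi^{-2}&\varphi^{-3}&\varphi^{-3}/\sqrt5&\varphi^{-4}&\varphi^{-5}&\varphi^{-5}/\sqrt5 .
\end{array}
\end{equation}

The other Penrose tilings are derived from $\calR$ as follows. Cutting each rhombus from pole to tip gives the Robinson triangle tiling $\Theta$. The four triangles of $\Theta$ around a $D$ form a kite, and the two triangles along a stem form a dart. This gives the kite--dart tiling $\calK$. Finally, the boat--star tiling has a pentagon centered at each vertex of $\calH$ and one further tile inside each tile of $\calH$.

\subsection{Inflation}
The vertices of type $G$ in $\calH$ are the vertices of a tiling $\calH'$ of the same kind, larger by the factor $\varphi^2$. Let $\calR'$ and $\calK'$ be the corresponding rhombus and kite--dart tilings. Figure~\ref{f:dec} shows how $\calK$ subdivides the rhombi of $\calR'$. There is a dart at the tip of each thick rhombus, and a dart along each double edge, at the end away from the pole. At the head of each single edge there are two kites, one on either side. Each thick rhombus contains one more kite, at its pole, which we call an \emph{inner kite}.

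\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15,font=\scriptsize]
\fill[gray!25] (2.618,0)--(2.927,.951)--(4.236,0)--(2.927,-.951)--cycle;
\foreach \s in {1,-1}{
\begin{scope}[yscale=\s]
\draw (0,0)--(2.118,1.539)--(2.618,0)--(2.927,.951)--(4.236,0);
\draw (1.309,.951)--(1,0)--(2.618,0);
\draw[dashed] (2.118,1.539)--(2.927,.951);
\end{scope}}
\node[left] at (0,0) {tip}; \node[right] at (4.236,0) {$S$};
\node[above left] at (1.309,.951) {$H$}; \node[below left] at (1.309,-.951) {$H$};
\node[right] at (2.618,0) {$B$};
\begin{scope}[xshift=7.8cm]
\foreach \s in {1,-1}{
\begin{scope}[xscale=\s]
\draw (-2.49,0)--(0,.809)--(0,-.809)--(-1.539,-.309)--(-.951,.5);
\draw[dashed] (-2.49,0)--(-1.539,-.309);
\end{scope}}
\node[above] at (0,.809) {tip}; \node[below] at (0,-.809) {$S$};
\node[above] at (-.951,.5) {$H$}; \node[above] at (.951,.5) {$H$};
\end{scope}
\end{tikzpicture}
\caption{The tiles of $\calK$ in the rhombi of $\calR'$. Dashed lines are axes of darts, and the inner kite is shaded. The letters mark the poles of the hexagons, boats, and stars of $\calH$.}\label{f:dec}
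\end{figure}

\subsection{Topmost Cells}
A \emph{cell} is a polygon bounded by two paths with common endpoints, its \emph{top} and its \emph{bottom}, both of which move strictly from left to right. A cell lies \emph{above} a cell $C$ if some vertical line meets its interior higher up than it meets the interior of $C$. The following argument is standard; compare \cite{GY}.

\begin{lemma}\label{l:top}
A finite nonempty family of cells with disjoint interiors has a member above which no other member lies.
\end{lemma}

\begin{proof}
Two cells have the same order on all vertical lines that meet both interiors. Call a member \emph{visible} if it is the highest one on the vertical lines just to the right of its left endpoint. Some leftmost member is visible. Let $C$ be a visible member whose left endpoint is as far to the right as possible. Suppose some member lies above $C$, and let $x_0$ be the infimum of the abscissas at which this happens. Then $x_0$ is to the right of the left endpoint of $C$. The highest member just to the right of $x_0$ must begin at $x_0$, and it is visible. This contradicts the choice of $C$.
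\end{proof}

\section{Kites and Darts}

In this section the vertex types and the words hexagon, boat, and star refer to the inflated tiling $\calH'$. Every tile of $\calK$ has four neighbors, so $\Delta=4-\calA$.

\subsection{Basics}
Divide the corners of the tiles of $\calH'$ into \emph{sectors} of $72\dg$, so that there are five sectors at each vertex. The following description of $\Gamma_\kitedart$ can be read from Figure~\ref{f:dec}.
\begin{enumerate}
\item[(K1)] Each tile of $\calK$ other than an inner kite fills exactly one sector, and we identify it with that sector. The five sectors at a vertex form a cycle in $\Gamma_\kitedart$, called a \emph{pentagon}.
\item[(K2)] Each dart forms a triangle in $\Gamma_\kitedart$ with the two kites at its reflex corner. This triangle is an \emph{ace}. Every edge of $\Gamma_\kitedart$ lies in exactly one pentagon or ace.
\item[(K3)] A sector is a kite if it is bounded by an incoming edge, and a dart otherwise. The kite at the head of an edge belongs to the ace of the dart at the tail, on the same side of the edge.
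\item[(K4)] The aces of the darts in the corners $J_{144}$ and $D_{216}$ are called \emph{inner aces}. An inner kite belongs to the two inner aces at the side corners of its thick rhombus. Thus the inner kites link the two inner aces of a hexagon, link the four inner aces of a boat in a path, and link the five inner aces of a star in a cycle.
\end{enumerate}

For a function $\psi$ on $\calK$, let $y_a$ be the sum of $\psi$ over the ace $a$, and let $\psi_u\in\mathbb{R}^5$ be the restriction of $\psi$ to the pentagon at $u$. Let $A_5$ be the adjacency matrix of the $5$-cycle. Its eigenvalues are $2$, $1/\varphi$, and $-\varphi$. The space $W=\ker(A_5+\varphi)$ consists of the solutions of the recurrence
\begin{equation}\label{eq:W}
w_{i-1}+\varphi w_i+w_{i+1}=0,
\end{equation}
all of which have period $5$. The next lemma adapts the sum-of-squares argument for flat bands of line graphs \cite{Mielke}.

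\begin{lemma}\label{l:sos}
We have $\Delta\le 5+\varphi$. A square-summable function $\psi$ satisfies $\Delta\psi=(5+\varphi)\psi$ if and only if it vanishes on the inner kites, $y_a=0$ for all $a$, and $\psi_u\in W$ for all $u$.
\end{lemma}

\begin{proof}
A sector lies in one ace and one pentagon, and an inner kite lies in two aces. Hence
\[
\langle\psi,(5+\varphi-\Delta)\psi\rangle
=\sum_a y_a^2+\sum_u\langle\psi_u,(A_5+\varphi)\psi_u\rangle+(\varphi-1)\sum_{T\text{ inner kite}}\psi(T)^2 .
\]
All terms on the right are nonnegative.
\end{proof}

\subsection{Ring Modes at All Scales}
Let $Z(\calK)$ be the space of finitely supported solutions of $\Delta\psi=(5+\varphi)\psi$ on $\calK$.

\begin{prop}\label{p:ren}
There is a linear surjection $\rho:Z(\calK)\to Z(\calK')$ whose kernel has a basis of functions of bounded diameter, one for each boat of $\calH'$. Both $\rho$ and a right inverse of $\rho$ move supports by a bounded distance.
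\end{prop}

\begin{proof}
We solve the conditions of Lemma~\ref{l:sos} at the vertices of types $D$, $J$, and $G$, in this order.

At a $D$, the ace of the only dart contains two inner kites, so $\psi$ vanishes on this dart. By \eqref{eq:W}, the pentagon has the values $(0,t,-\varphi t,\varphi t,-t)$. Thus each of the incoming edges $e,e'$ carries a number, and
\begin{equation}\label{eq:flow}
t(e)+t(e')=0 .
\end{equation}
At the head of $e$, the function $\psi$ equals $t(e)$ on the $216\dg$ side and $-\varphi t(e)$ on the $144\dg$ side.

At a $J$, let the outgoing edges carry $t_1$ and $t_2$. The three ace conditions give the darts the values $\varphi t_1$, $-t_1-t_2$, $\varphi t_2$. These satisfy \eqref{eq:W} for all $t_1,t_2$, and they extend uniquely to
\[
(-\varphi t_1+t_2,\ \varphi t_1,\ -t_1-t_2,\ \varphi t_2,\ t_1-\varphi t_2)\in W .
\]
The first and last entries belong to the kites at the head of the stem.

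A \emph{route} is a directed path from a $G$ to a $D$. It has one or two edges, and it runs along the boundary of the hexagon or boat $N$ that has a $144\dg$ corner at this $D$. Give the route the number $t$ of its last edge. In both cases, the formulas above show that the route contributes $-\varphi t$ to the kite at the head of its first edge on the side of $N$, and $t$ to the kite on the other side.

At a $G$, number the edges by $j\in\mathbb{Z}/5$ and the sectors by half-integers. \emph{Label} each route by the edge of $N$ at this $G$ that the route does not use. Let $c_j$ be the sum of the numbers of the routes with label $j$. By the ace conditions, a route with label $j$ and number $t$ contributes
\[
t\,(\varphi\delta_{j\pm1/2}-\delta_{j\pm3/2})
\]
to the pentagon at $G$, where $j\pm\frac12$ is the sector in $N$. For either sign, $A_5+\varphi$ maps this vector to $t\,(\varphi\delta_{j-1/2}+\varphi\delta_{j+1/2}-\delta_{j+5/2})$. The pentagon condition is therefore
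\[
\varphi(c_{j-2}+c_{j+2})=c_j\qquad\text{for all }j .
\]
By Fourier expansion on $\mathbb{Z}/5$, this says that $c\in W$. We have identified $Z(\calK)$ with the space of finitely supported $t$ that satisfy \eqref{eq:flow} and have $c\in W$ at every $G$.

To describe the map $t\mapsto c$, form an auxiliary graph. Its nodes are the edges of $\calH'$ that leave a $G$. Each $D$ gives one link, which joins the labels of its two routes. By \eqref{eq:flow}, $t$ is a flow on this graph, and $c$ is its divergence. The lists of corners in Section~\ref{ss:local} show what the links are:
\begin{itemize}
\item each of the two boundary paths $G,J,D,G$ of a hexagon has its first edge linked to its last edge (by the $D$ on the other path);
\item the boundary path $G,D,J,D,G$ of a boat has its first edge linked to its last edge (by the keel).
\end{itemize}
For a vertex $v$ of type $J$, let $X_v$ consist of the stem of $v$ and of all edges that go from a $G$ to a $D$ adjacent to $v$. The sets $X_v$ partition the nodes. The hexagon links join the stem to each other element of $X_v$. A boat link completes a triangle on $X_v$, where $v$ is the corner $J_{72}$ of the boat. Consequently, the image of $t\mapsto c$ consists of the finitely supported $c$ with sum zero on every $X_v$, and the kernel has a basis consisting of one circulation for each boat.

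Now consider $\calK'$. Its darts correspond to the stems of $\calH'$, and its kites to the vertices $D$. Its inner kites correspond to the keels. Its remaining tiles thus correspond to our nodes. The pentagons of $\calK'$ are the sets of five edges at a $G$, and its aces, with the inner kites omitted, are the sets $X_v$. By Lemma~\ref{l:sos}, our two conditions on $c$ say exactly that $c\in Z(\calK')$. We put $\rho\psi=c$. The identification of $\psi$ with $t$ is local, and a right inverse is obtained by solving for $t$ separately on each $X_v$.
\end{proof}

\begin{prop}\label{p:size}
The jumps of $k_\kitedart$ at $5+\varphi$ and at $6-\varphi$ both equal $(9\sqrt5-20)/5$.
\end{prop}

\begin{proof}
Let $x$ be the jump at $5+\varphi$. Per tile of $\calK$, there are $\varphi^{-4}$ tiles of $\calK'$. Per tile of $\calK'$, there are $\varphi^{-5}/(\varphi^{-2}+\varphi^{-3})=\varphi^{-4}$ boats of $\calH'$, by \eqref{eq:freq}. Changing $L$ by a bounded amount changes $n_L$ by $O(L)$. Lemma~\ref{l:count} and Proposition~\ref{p:ren} therefore give $x=\varphi^{-8}+\varphi^{-4}x$, so
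\[
x=\frac{\varphi^{-6}}{\sqrt5}=\frac{9\sqrt5-20}{5}.
\]
The matrix of $\Delta$ has integer entries, and $6-\varphi$ is the Galois conjugate of $5+\varphi$. Hence $n_L(6-\varphi)=n_L(5+\varphi)$ for all $L$.
\end{proof}

\begin{remark}
Each basis element of $\ker\rho$ is supported on $20$ kites and $20$ darts, like the ring modes of \cite[Section~6]{DEFM}. These functions contribute only $\varphi^{-8}=0.0212\ldots$ to the jump. The rest comes from lifts of the ring modes of $\calK'$, $\calK''$, and so on.
\end{remark}

\subsection{Other Energies}
Inspecting the edge of the support is a familiar way to exclude eigenfunctions; see \cite{KLPS} for planar graphs of nonpositive curvature. For $\Gamma_\kitedart$, it leads to three small linear systems.

\begin{prop}\label{p:three}
If $\Delta\psi=E\psi$ for some finitely supported $\psi\ne0$, then $E$ is one of $6-\varphi$, $6$, $5+\varphi$.
\end{prop}

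\begin{proof}
Replace each kite by its axis, and each dart by the segment joining its two $36\dg$ corners. These segments divide the plane into faces: a triangle for each ace and a convex pentagon for each pentagon. The function $\psi$ now lives on the segments, and two segments are adjacent if they are consecutive sides of a face. No two pentagons share a side.

Rotate the plane so that the directions of the edges of $\calH'$ are multiples of $36\dg$. The outward normals of the faces can be read from Figure~\ref{f:dec}. For a triangle they are $\theta$ and $\theta\pm126\dg$, where $\theta$ is a multiple of $36\dg$. For a pentagon, the normal belonging to a dart is the bisector of its sector. The normal belonging to a kite is the bisector turned by $18\dg$ toward the incoming edge.

Call a segment \emph{steep} if its normal is within $18\dg$ of the horizontal. Every other side of a face is an \emph{upper} or a \emph{lower} side, according to its outward normal. Checking $\theta=0\dg,36\dg,72\dg$ shows that each triangle has one side of each kind.

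At a vertex of $\calH'$, exactly one of the five rays between the sectors is horizontal. If it has direction $180\dg$, the bisectors have directions $0\dg$, $\pm72\dg$, $\pm144\dg$. The side belonging to $0\dg$ is always steep, and those belonging to $\pm72\dg$ never are. Those belonging to $\pm144\dg$ are steep exactly when the horizontal ray is an incoming edge. The other direction is symmetric. So a pentagon has three steep sides if it lies at the head of a horizontal edge, and one otherwise.

Glue the faces along all steep segments. For each horizontal edge of $\calH'$, also glue along the segments of the two darts beside it at its tail. The resulting pieces are of three kinds: two triangles; a triangle and a pentagon; or two pentagons and four triangles, arranged as in Figure~\ref{f:cell}. In each piece the upper sides are consecutive on the boundary, and so are the lower sides. Hence the pieces are cells.

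\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1,font=\small]
\draw[very thick] (-4.236,0)--(-2.927,.951)--(-1.118,1.539)--(.5,1.539)--(2.309,.951)--(3.618,0);
\draw (-4.236,0)--node[below left]{$b_1$}(-2.927,-.951)--node[below]{$b_2$}(-1.118,-1.539)
--node[below]{$b_3$}(.5,-1.539)--node[below]{$b_4$}(2.309,-.951)--node[below right]{$b_5$}(3.618,0);
\draw (-2.927,.951)--node[right]{$m$}(-2.927,-.951);
\draw (2.309,.951)--node[left]{$m'$}(2.309,-.951);
\draw (-1.118,1.539)--node[left]{$p$}(0,0)--node[right]{$p'$}(.5,1.539);
\draw (-1.118,-1.539)--node[left]{$q$}(0,0)--node[right]{$q'$}(.5,-1.539);
\end{tikzpicture}
\caption{The cell along a horizontal edge, with its top in bold. The shapes of the pentagons vary, but the incidences do not.}\label{f:cell}
\end{figure}

Apply Lemma~\ref{l:top} to the closed cells that contain a segment on which $\psi\neq0$. We obtain such a cell $C$ for which $\psi$ vanishes on all sides of the faces that border the top of $C$ from above. In particular, $\psi$ vanishes on the top. Put $\mu=4-E$. We use the equation $\calA\psi=\mu\psi$ at the top and interior segments of $C$.

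\emph{Two triangles.} Let $m$ be the value on the common side. The equations at the top give the value $-m$ to both bottom segments. The equation at the common side reads $\mu m=-2m$. Since $m\ne0$, we get $E=6$.

\emph{A triangle and a pentagon.} The equations at the two upper sides of the pentagon show that $\psi$ vanishes on the common side, and on the lower side of the pentagon that is not adjacent to it. The equation at the upper side of the triangle shows that $\psi$ vanishes on its lower side. The equation at the common side shows that the last value is zero too. So this case does not occur.

\emph{The large cell.} Name the values as in Figure~\ref{f:cell}. The pentagons carry $(m,0,p,q,b_2)$ and $(m',0,p',q',b_4)$, in cyclic order. The triangles carry $(0,m,b_1)$, $(0,p,p')$, $(0,m',b_5)$, and $(q,q',b_3)$. The equations at the top give
\[
m=p'=b_5=-p,\qquad m'=b_1=p .
\]
The equations at $p,p',m,m'$ then give $q=b_4=(\mu+1)p$ and $q'=b_2=-(\mu+1)p$. The equations at $q$ and $q'$ become
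\[
b_3=(\mu^2+3\mu+1)p,\qquad b_3=-(\mu^2+3\mu+1)p .
\]
Not all of the values vanish, so $p\neq0$ and $\mu^2+3\mu+1=0$. This means that $E=6-\varphi$ or $E=5+\varphi$.
\end{proof}

\subsection{A Spectral Gap}
It remains to treat $E=6$.

\begin{prop}\label{p:gap}
The operator $6-\Delta=\calA+2$ has a bounded inverse.
\end{prop}

We reduce this to a statement about a quadratic form on $\calH'$. A form is called \emph{invertible} if its symmetric matrix has a bounded inverse on $\ell^2$. The form will depend on variables $\sigma_v$ at the vertices of types $J$ and $D$, variables $y_v$ at the vertices of type $J$, and a variable $\eta_N$ for each hexagon or boat $N$.

Give the inner aces of $N$ the alternating values $\pm\eta_N$ along the path in (K4), and give the inner aces of the stars the value $0$. For $v$ of type $J$, let $d_v$ be the sum of the values of the two inner aces at $v$, and let $l(v),r(v)$ be its two neighbors of type $D$. For a keel $v$, put $d_v=0$. Any other $v$ of type $D$ is a corner of a hexagon. In that case, let $d_v$ be the value of the inner ace at $v$ plus the value of the hexagon's inner ace at the $J$ adjacent to $v$. For $s\in\mathbb{R}^{\mathbb{Z}/5}$, put
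\[
g(s)=\frac45\sum_i s_i^2+\frac65\sum_i s_is_{i+1}-\frac4{25}\Big(\sum_i s_i\Big)^2 .
\]
For $u$ of type $G$, let $g_u$ be $g$ evaluated on the values of $\sigma$ at the five neighbors of $u$. Define
\begin{equation}\label{eq:Q}
\begin{split}
Q={}&2\sum_N\eta_N^2+\sum_{v\in J\cup D}(3\sigma_v^2-2d_v\sigma_v)-\sum_{u\in G}g_u\\
&+\sum_{v\in J}\big(y_v^2+4y_vd_v-2y_v(\sigma_v+\sigma_{l(v)}+\sigma_{r(v)})\big).
\end{split}
\end{equation}

\begin{lemma}\label{l:red}
If $Q$ is invertible, then so is $\calA+2$.
\end{lemma}

\begin{proof}
Write $y_{u,i}$ for the sum of $\psi$ over the ace that contains the $i$th sector at $u$. At an inner kite with aces $a,a'$, the equation $(\calA+2)\psi=0$ reads
\begin{equation}\label{eq:alt}
y_a+y_{a'}=0 .
\end{equation}
On the pentagon at $u$, it reads $(1+A_5)\psi_u=-(y_{u,i})_i$. Equivalently,
\begin{equation}\label{eq:solve}
\psi_{u,i}=\sigma_u-y_{u,i-1}-y_{u,i+1},\qquad\text{where }\ \sigma_u=\tfrac13\sum_i y_{u,i}.
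\end{equation}
On the space of pairs $(y,\sigma)$ that satisfy \eqref{eq:alt}, consider the form
\[
F=\sum_a y_a^2+\sum_u\Big(2\sum_i y_{u,i}\,y_{u,i+1}-2\sigma_u\sum_i y_{u,i}+3\sigma_u^2\Big).
\]
By \eqref{eq:solve}, we have $\partial F/\partial\sigma_u=0$, and $\frac12\partial F/\partial y_a$ is the sum of $\psi$ over the inner kites in $a$. This gradient is orthogonal to the space defined by \eqref{eq:alt}, so $(y,\sigma)$ is a null vector of $F$. Moreover, $y$ determines $\psi$. On the sectors this follows from \eqref{eq:solve}. On the inner kites it follows from (K4), since a function on the edges of a path or an odd cycle is determined by its sums at the nodes.

These steps involve only finitely many kinds of finite blocks, so they apply to approximate solutions too. Suppose $(\calA+2)\psi_n\to0$ in $\ell^2$. Then $(y_n,\sigma_n)$ is within $o(1)$ of a vector that satisfies \eqref{eq:alt} and whose image under the matrix of $F$ is $o(1)$. If $F$ is invertible, then $y_n\to0$, and hence $\psi_n\to0$. Thus $\calA+2$ is invertible whenever $F$ is.

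We now simplify $F$. The solutions of \eqref{eq:alt} on the inner aces are the alternating values introduced above. Their squares add up to $2\eta_N^2$ for a hexagon and $4\eta_N^2$ for a boat. For $v$ of type $J$, write $y_v$ for the value of the ace at the corner $J_{72}$. The terms $2y_{u,i}y_{u,i+1}$ are of three kinds.
\begin{itemize}
\item The two sectors are separated by an edge. By (K3), the same product occurs at both ends of that edge. The edges leaving a vertex $v$ of type $J$ thus contribute $4y_vd_v$. The edges leaving a $G$ contribute $4\sum_i z_iz_{i+1}$, where $z_0,\dots,z_4$ are the values of its aces.
\item The two sectors lie in a corner $J_{144}$ or $D_{216}$. Then their aces lie at the tip and at a side corner of a thick rhombus. The two terms belonging to this rhombus cancel, by \eqref{eq:alt}.
\item The two sectors lie in a corner $D_{144}$. The two such terms in a hexagon cancel. The term in a boat is $-2\eta_N^2$.
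\end{itemize}
Therefore $F$ is given by \eqref{eq:Q} with each $-g_u$ replaced by
\[
\langle z,(1+2A_5)z\rangle-2\sigma_u\sum_i z_i+3\sigma_u^2-2\sum_i z_i(s_i+s_{i+1}),
\]
where $s$ lists the values of $\sigma$ at the neighbors of $u$. After $\sigma_u$ is eliminated, the form in $z$ has the eigenvalues $10/3$, $\sqrt5$, $-\sqrt5$ at the frequencies $0$, $\pm2\pi/5$, $\pm4\pi/5$. So the block of the variables $(z,\sigma_u)$ is invertible. Eliminating it leaves minus a circulant form in $s$ with the eigenvalues
\begin{equation}\label{eq:gev}
6/5,\qquad \varphi^2/\sqrt5,\qquad -\varphi^{-2}/\sqrt5 .
\end{equation}
This circulant form is $g$. Hence $Q$ is a Schur complement of $F$, and $F$ is invertible if $Q$ is.
\end{proof}

The form $Q$ is indefinite. The next two lemmas show that it has exactly one negative direction per vertex of type $J$. In both, $\xi=(\sigma,y,\eta)$ is finitely supported and $c>0$ is a constant.

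\begin{lemma}\label{l:pos}
One can prescribe each $y_v$ as a linear function of the nearby $\eta_N$ in such a way that $Q(\xi)\ge c\|\xi\|^2$ for all $\sigma$ and $\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq:gev}, $g(s)\le\frac65\|s\|^2$. A keel has no neighbor of type $G$, and it lies in two of the triples $T_v=\{v,l(v),r(v)\}$, $v\in J$. Every other vertex of type $J$ or $D$ has one neighbor of type $G$ and lies in one triple. Put $m_w=3/2$ for a keel $w$, and $m_w=9/5$ otherwise. Completing squares gives
\[
Q\ge 2\sum_N\eta_N^2+\sum_{v\in J}R_v+\sum_{v\in J}\sum_{w\in T_v}m_w\Big(\sigma_w-\frac{y_v+d_w}{m_w}\Big)^2,
\]
where
\[
R_v=y_v^2+4y_vd_v-\sum_{w\in T_v}\frac{(y_v+d_w)^2}{m_w}.
\]
It suffices to choose $y$ so that $2\sum\eta_N^2+\sum R_v$ is at least a positive multiple of $\|\eta\|^2$. There are three cases, according to the two tiles that share the stem of $v$.

\emph{Two boats.} Take $y_v=d_v$. Then $R_v=\frac{13}{9}d_v^2\ge0$.

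\emph{Two hexagons.} Here $d_{l(v)}+d_{r(v)}=d_v$, by \eqref{eq:alt}. Take $y_v=d_v$. Then
\[
R_v=\tfrac59\big(d_v^2-d_{l(v)}^2-d_{r(v)}^2\big)\ge-\tfrac59d_{l(v)}^2-\tfrac59d_{r(v)}^2 .
\]

\emph{A hexagon and a boat.} Let $a$ and $b$ be the respective values of their inner aces at $v$. Both $l(v)$ and $r(v)$ lie in notches of a star, so the three numbers $d_w$ are $a+b$, $a$, and $0$. Take $y_v=(8a+13b)/7$. Then
\[
63R_v=-6a^2+138ab+134b^2\ge-47a^2+17b^2,
\]
because $41\cdot117>69^2$.

Now distribute the term $2\eta_N^2$ equally between the two corners $D_{144}$ of $N$ if $N$ is a hexagon, and between the two notches of $N$ if $N$ is a boat. Charge each negative term above to the corresponding corner $D_{144}$ of its hexagon. What remains is at least the sum of the following terms:
\begin{enumerate}
\item[(i)] $\frac{16}{63}\eta_H^2$ for each hexagon $H$ in a notch of a star;
\item[(ii)] $\frac{16}{63}\eta_B^2$ for each stem shared by a boat $B$ and a hexagon;
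\item[(iii)] $\eta_H^2+\eta_B^2-\frac59(\eta_H\pm\eta_B)^2$ for each hexagon $H$ in a notch of a boat $B$.
\end{enumerate}
In (iii), the tiles $H$ and $B$ meet at the $G$ next to the notch. If its word in \eqref{eq:G} is $BBHSH$, the other side of $H$ supplies a term (i). If its word is $HHBHB$, the stem of $B$ at this $G$ supplies a term (ii). No term is supplied twice. With the supplied term added, (iii) is a positive definite binary form, since
\[
\Big(\frac49+\frac{16}{63}\Big)\frac49-\frac{25}{81}=\frac1{567}>0 .
\]
Every $\eta_N$ occurs in one of these forms or in an unused term (i). This proves the lemma.
\end{proof}

\begin{lemma}\label{l:neg}
There is an injective linear map $t\mapsto\xi$ of finite range, defined on functions $t$ on the vertices of type $J$, such that $Q(\xi)\le-c\|\xi\|^2$.
\end{lemma}

\begin{proof}
For $v$ of type $J$, put $\sigma_v=t_v$ and $y_v=3t_v$. At a $D$, let $\sigma$ be the sum of $t$ over the neighbors of type $J$. For a hexagon or boat $N$, let $v,v'$ be its corners $J_{144}$, with the inner ace values $\eta_N$ and $-\eta_N$. Put $\nabla_N=t_v-t_{v'}$ and $\eta_N=-2\nabla_N$.

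For a hexagon, the terms of $Q$ that contain $\eta_N$ add up to $2\eta_N^2+8\eta_N\nabla_N=-8\nabla_N^2$. For a boat, the contributions of the two notches cancel, and the sum is $2\eta_N^2+10\eta_N\nabla_N=-12\nabla_N^2$. Apart from the $g_u$, the other terms add up to
\[
9\sum_{v\in J}t_v^2-3\sum_{w\in J\cup D}\sigma_w^2=-6\sum_{\text{boats}}t_vt_{v'}\le3\sum_{\text{boats}}\nabla_N^2 .
\]
Hence $Q\le-\sum_u g_u-8\sum_{\text{hexagons}}\nabla_N^2$.

At each of the two corners $G$ of a hexagon $N$, the values of $\sigma$ at the adjacent corners differ by $\pm\nabla_N$. By \eqref{eq:G}, every $G$ has two nonconsecutive sectors that lie in hexagons. It therefore suffices to show that the form
\[
g(s)+4(s_1-s_2)^2+4(s_3-s_4)^2
\]
is positive definite. It is invariant under $i\mapsto-i$. On the odd vectors $(0,a,b,-b,-a)$ and the even vectors $(e,a,b,b,a)$ it equals, respectively,
\[
\tfrac15(48a^2-68ab+42b^2)
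\quad\text{and}\quad
\tfrac1{100}(8e+11a-4b)^2+\tfrac{31}{4}a^2-14ab+10b^2 .
\]
Both are positive definite. Thus $-Q$ is at least a positive multiple of $\|t\|^2$, and $\|\xi\|$ is at most a constant times $\|t\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gap}]
Restrict $Q$ to the $n$ variables located in $[-L,L]^2$, and let $n_J$ be the number of vertices of type $J$ there. By the last two lemmas and the min--max principle, the restriction has at least $n-n_J-O(L)$ eigenvalues in $[c,\infty)$ and at least $n_J-O(L)$ in $(-\infty,-c]$. So it has only $O(L)$ eigenvalues in $(-c,c)$.

If $Q$ were not invertible, its matrix would map some finitely supported unit vector to a vector of norm less than $c$. By repetitivity, a large square would contain at least $\varepsilon L^2$ widely separated copies of this vector, for some $\varepsilon>0$. The restriction would then have at least $\varepsilon L^2$ eigenvalues in $(-c,c)$, a contradiction. Hence $Q$ is invertible, and Lemma~\ref{l:red} applies.
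\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:kd} and~\ref{t:spec}]
By Lemma~\ref{l:count} and Propositions~\ref{p:three} and~\ref{p:gap}, the function $k_\kitedart$ can jump only at $6-\varphi$ and $5+\varphi$. Proposition~\ref{p:size} gives the sizes of these jumps. In particular, both energies lie in $\Sigma_\kitedart$. The larger one is the maximum, by Lemma~\ref{l:sos}. The energy $6$ lies between them and is not in $\Sigma_\kitedart$, by Proposition~\ref{p:gap}.
\end{proof}

\section{Rhombi}

\subsection{Strings}
In this section, vertex types and tiles refer to $\calH$ unless we say otherwise. Again $6-\Delta=\calA+2$.

The vertices of degree three in $\calR$ are the vertices $D$ and the poles of the hexagons. Call them \emph{nodes}. No two nodes are adjacent, and the rhombi around a node form a triangle in $\Gamma_\rhombus$. A rhombus is \emph{free} if two of its corners are nodes. The free rhombi are the thin rhombi of the hexagons, the middle thick rhombi of the boats, and the rhombi of the stars.

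Every other rhombus has exactly one node, so two of its edges in $\Gamma_\rhombus$ lie in no triangle. These edges form disjoint cycles and infinite paths, called \emph{strings}. A string follows a \emph{chain} of hexagons and boats joined across stems. It uses one rhombus in each hexagon and three in each boat.

\begin{lemma}\label{l:strings}
Let $\tau$ be the frequency, per rhombus, of closed strings whose length is divisible by $3$. Then $k_\rhombus(6+)-k_\rhombus(6-)=\varphi^{-6}+2\tau$.
\end{lemma}

\begin{proof}
Regard each free rhombus as a link between its two nodes. We claim that in this graph every node is within a bounded distance of a cycle of length $5$ or $15$. The notches of a star form a $5$-cycle. From any other node we can follow a path that crosses hexagons (two links, from $D$ to $D$) and boats (one link, from notch to notch) alternately. The hexagons in the two notches of a boat share a stem, so all hexagons on this path lie around a single $G$. Hence, after at most five hexagons, the path either reaches a star or closes up with length $15$. This proves the claim.

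Let $y_x$ be the sum of $\psi$ over the three rhombi at the node $x$. At a free rhombus with nodes $x,x'$, the equation $(\calA+2)\psi=0$ reads $y_x+y_{x'}=0$. By the claim, these equations force $y=0$. The remaining equations then read
\begin{equation}\label{eq:string}
\psi_{i-1}+\psi_i+\psi_{i+1}=0\quad\text{along each string.}
\end{equation}
Conversely, $y=0$ and \eqref{eq:string} imply $(\calA+2)\psi=0$. The finitely supported solutions of \eqref{eq:string} on a string form a space of dimension $2$ if the string is closed with length divisible by $3$. Otherwise they vanish.

The claim also shows that, for each node $x$, some function supported on free rhombi near $x$ has $y=\delta_x$. So, up to $O(L)$ exceptions, the conditions $y_x=0$ in a square are independent of each other and of \eqref{eq:string}. The nodes have frequency $\nu=\varphi^{-2}+\varphi^{-4}$, and the free rhombi have frequency $3\nu-1$. By Lemma~\ref{l:count}, the jump is $(3\nu-1)+2\tau-\nu=\varphi^{-6}+2\tau$.
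\end{proof}

\subsection{Counting Closed Strings}
\begin{proof}[Proof of Theorem~\ref{t:rh}]
A closed chain has \emph{type} $(h,b)$ if it has $h$ hexagons and $b$ boats. Its string has length $h+3b$. Two tiles of $\calH$ share a stem exactly when their poles are the $36\dg$ corners of a dart of $\calK$. By Figure~\ref{f:dec}, each thick rhombus of $\calR'$ carries one boat of $\calH$, and the darts at a vertex of $\calH'$ produce the following pieces of chains:
\begin{itemize}
\item at a $G$, a closed chain $HHHHH$;
\item at a $J$, a piece $BHHB$, and at a $D$, a piece $BB$. In both cases the boats belong to the two thick rhombi that have a side corner at this vertex.
\end{itemize}
Thus each $G$ of $\calH'$ produces a chain of type $(5,0)$, and each star of $\calH'$ produces one of type $(0,5)$. Every other closed chain of $\calH$ comes from a unique closed chain of $\calH'$, and the types are related by
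\[
(h,b)\longmapsto(2h+2b,\ h+3b).
\]
This map increases $h+b$. So every closed chain arises from one of the two seeds by a finite number $n\ge0$ of such steps. By \eqref{eq:freq}, the frequencies are $\varphi^{-7-4n}/\sqrt5$ for the first seed and $\varphi^{-9-4n}/\sqrt5$ for the second. They may be summed over $n$, since $V_L$ contains at most $\#V_L/\ell$ strings of length at least $\ell$.

Modulo $3$, the two orbits are
\[
(2,0)\to(1,2)\to(0,1)\to(2,0),\qquad (0,2)\to(1,0)\to(2,1)\to(0,2).
\]
The length is divisible by $3$ exactly when $n\equiv2$ for the first seed and $n\equiv0$ for the second. Therefore
\[
\tau=\frac{\varphi^{-15}+\varphi^{-9}}{\sqrt5\,(1-\varphi^{-12})}=\frac{\varphi^{-6}}{4\sqrt5},
\]
and $\varphi^{-6}+2\tau=(70-31\sqrt5)/10$.
\end{proof}

\section{Boats, Stars, and Triangles}

We prove Theorem~\ref{t:finite} by the method of Proposition~\ref{p:three}. The cells are now larger, and we show only that their determinants do not vanish identically in $E$.

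\subsection{Basics}
The graph $\Gamma_\robinson$ is the dual of the triangulation $\Theta$. In the boat--star tiling, two pentagons are adjacent when their centers are adjacent in $\calH$. The tile inside a tile of $\calH$ is adjacent to the pentagons at the $144\dg$ and $216\dg$ corners. So $\Gamma_\boatstar$ is obtained from the edge graph of $\Theta$ by deleting the edge from each pole to each $72\dg$ corner of its tile. Its faces are triangles of $\Theta$, together with one quadrilateral for each deleted edge.

Rotate the plane so that the edges of $\calR$ and $\calR'$ have inclinations $\pm18\dg$, $\pm54\dg$, and $90\dg$. Since the tiles are parallelograms, prescribing an increment for each edge direction defines a function on the vertices, up to a constant. We use two such functions. Both are constant along vertical edges, and increments are taken from left to right.
\begin{itemize}
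\item On $\calR$, let $f$ have increment $1$ along edges of inclination $\pm18\dg$, and $0$ along edges of inclination $\pm54\dg$.
\item On $\calR'$, let $f^*$ have the respective increments $1$ and $-\varphi$.
\end{itemize}
Up to an affine change, $f^*$ is a coordinate in the internal space of de Bruijn's projection description \cite{dB}. It is therefore bounded.

Two edges that meet at $72\dg$ cannot both have inclination $\pm18\dg$. It follows that $f$ varies by at most $1$ on each triangle of $\Theta$ and on each face of $\Gamma_\boatstar$. Moreover, $f$ has increment $1$ along every nonvertical long diagonal of a thick rhombus of $\calR$.

Cut each rhombus of $\calR'$ along its short diagonal. Up to reflection in a vertical line, there are six positions of a rhombus. The table lists their inclinations, in degrees. We call the segments printed in bold, and their mirror images, \emph{walls}.
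\[
\begin{array}{l|cccccc}
&\text{thin}&\text{thin}&\text{thick}&\text{thick}&\text{thick}&\text{thin}\\ \hline
\text{edges}&\mathbf{18},\mathbf{-18}&\mathbf{18},54&\mathbf{18},90&\mathbf{18},-54&54,-54&54,90\\
\text{short diagonal}&90&\mathbf{-54}&\mathbf{-36}&72&\mathbf{0}&\mathbf{-18}
\end{array}
\]

\begin{lemma}\label{l:walls}
The walls divide the plane into cells of bounded diameter.
\end{lemma}

\begin{proof}
In the first three columns, a half-rhombus has two walls, which meet at its leftmost or rightmost vertex. In the last three it has one wall, and its other two sides meet at its highest or lowest vertex. Gluing the halves along the sides that are not walls thus produces strips. The top and the bottom of a strip move strictly to the right, and the strip ends when it reaches a triangle from the first three columns.

Since $f^*$ is bounded, its increments along the top and the bottom of any part of a strip have a bounded sum. Except next to its ends, a strip is a sequence of blocks of three kinds:
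\begin{itemize}
\item a whole rhombus from the fourth column, which contributes $2$ to this sum;
\item a half-rhombus from the fifth column, which contributes $-2\varphi$;
\item two half-rhombi from the sixth column with a common vertical edge, which contribute $-2\varphi$.
\end{itemize}
Two consecutive blocks of the first kind would be translates of each other with a common edge, which the matching rules forbid. Since $2-2\varphi<0$, the number of blocks is bounded.
\end{proof}

Now bend each wall that is the short diagonal of a thick rhombus so that it passes through the point $B$ of Figure~\ref{f:dec}. Its two halves turn by $\pm18\dg$, so the regions remain cells. After this change, every wall consists of edges of $\Theta$. Each of these is a unit edge of inclination $\pm18\dg$ or a nonvertical edge of length $\varphi$. Hence $f$ increases by exactly $1$ at each step along the top or the bottom of a cell.

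\subsection{Finitely Many Energies}
The next lemma is a simple case of the relation between minors and disjoint paths in planar networks \cite{CIM}.

\begin{lemma}\label{l:minor}
Let $a_1,\dots,a_n$ and $b_1,\dots,b_n$ be vertices of a finite graph. Suppose that there are $n$ vertex-disjoint paths from the $a_i$ to the $b_i$, and that every such system of paths joins $a_i$ to $b_i$ for each $i$. Let $M$ be a diagonal matrix minus the adjacency matrix. Delete the columns $a_i$ and the rows $b_i$ from $M-E$. The determinant of the resulting matrix is a nonzero polynomial in $E$.
\end{lemma}

\begin{proof}
A nonzero term of the determinant corresponds to a system of paths as above, together with a permutation of the unused vertices. The highest power of $E$ arises from the systems with the fewest vertices, combined with the identity permutation. These systems have the same total length and pair the endpoints in the same way. Their terms therefore have the same sign.
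\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
Let $\psi\ne0$ be a finitely supported solution of $\Delta\psi=E\psi$. We show that $E$ is a root of a determinant as in Lemma~\ref{l:minor}, attached to a cell $C$. By Lemma~\ref{l:walls} and finite local complexity, only finitely many such polynomials occur. The theorem then follows from Lemma~\ref{l:count}. In both cases below, the $a_i$ lie in order along the top of $C$ and the $b_i$ along the bottom, so planarity forces disjoint paths to join $a_i$ to $b_i$.

\emph{Triangles.} Apply Lemma~\ref{l:top} to the cells that contain a triangle within distance one of the support of $\psi$, and let $C$ be the resulting cell. Let $a_i$ and $b_i$ be the triangles of $C$ along its $i$th top edge and its $i$th bottom edge. Extend $f$ affinely to each triangle. A level curve at a half-integer value joins the $i$th top edge to the $i$th bottom edge. No triangle meets two such curves, so the required disjoint paths exist.

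By the choice of $C$, the function $\psi$ vanishes on the $a_i$ and on their neighbors across the top. It does not vanish on all of $C$. Otherwise the equations at the $b_i$ would show that it also vanishes on all neighbors of $C$. The equations at the triangles of $C$ other than the $b_i$ now show that the determinant is zero.

\emph{Boats and stars.} Apply Lemma~\ref{l:top} to the closed cells that contain a vertex in the support of $\psi$. For each integer $i$ strictly between the values of $f$ at the two endpoints of $C$, let $a_i$ and $b_i$ be the vertices with $f=i$ on the top and on the bottom. We use the part of $\Gamma_\boatstar$ in $C$, without the two endpoints.

Intersect the faces of $\Gamma_\boatstar$ with $C$, and let $U$ be the union of the pieces that have a vertex with $f<i$. On these pieces $f\le i$. The boundary of $U$ consists of the left arc of $\partial C$ from $a_i$ to $b_i$, and of edges of $\Gamma_\boatstar$ with $f=i$ at both ends. The latter edges therefore contain a path from $a_i$ to $b_i$. Paths for different $i$ are disjoint.

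The top of $C$, including its endpoints, lies in cells above $C$. So do all neighbors of the $a_i$ outside $C$. Hence $\psi$ vanishes at all of these vertices. The equations at the $a_i$ and at the interior vertices of $C$ again show that the determinant is zero.
\end{proof}

\section{Questions and Open Problems}

One would like to have the full analogue of Theorem~\ref{t:kd} for the other tilings. The following parts of it remain open.

\begin{question}
Is $4$ the only discontinuity of $k_\boatstar$, and are $2$ and $4$ the only discontinuities of $k_\robinson$? Are the lower bounds in \cite[Theorems~1.4--1.6]{DEFM} equalities?
\end{question}

The proof of Theorem~\ref{t:finite} reduces the first question to a finite list of candidate energies. A root of a cell determinant need not be an eigenvalue, as the energy $6$ shows for kites and darts.

\begin{question}
Does $k_\rhombus$ have a discontinuity other than $6$?
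\end{question}

\begin{question}
What are the endpoints of the gap of $\Sigma_\kitedart$ that contains $6$? Does $\Sigma_\kitedart$ have infinitely many gaps?
\end{question}

\begin{thebibliography}{99}

\bibitem{dB} N.~G. de Bruijn. Algebraic theory of Penrose's non-periodic tilings of the plane. I, II. \emph{Indag. Math.}, 43:39--66, 1981.

\bibitem{CEF} M.~J. Colbrook, M.~Embree, and J.~Fillman. Computing spectral size: rigorous algorithms and the limits of computation. arXiv:2407.20353.

\bibitem{CIM} E.~B. Curtis, D.~Ingerman, and J.~A. Morrow. Circular planar graphs and resistor networks. \emph{Linear Algebra Appl.}, 283:115--150, 1998.

\bibitem{DEFM} D.~Damanik, M.~Embree, J.~Fillman, and M.~Mei. Discontinuities of the integrated density of states for Laplacians associated with Penrose and Ammann--Beenker tilings. arXiv:2209.01443.

\bibitem{FATK} T.~Fujiwara, M.~Arai, T.~Tokihiro, and M.~Kohmoto. Localized states and self-similar states of electrons on a two-dimensional Penrose lattice. \emph{Phys. Rev. B}, 37:2797--2804, 1988.

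\bibitem{GS} B.~Gr\"unbaum and G.~C. Shephard. \emph{Tilings and Patterns}. W.~H. Freeman, New York, 1987.

\bibitem{GY} L.~J. Guibas and F.~F. Yao. On translating a set of rectangles. In \emph{Proc. 12th ACM Symposium on Theory of Computing}, pages 154--160, 1980.

\bibitem{HeLi} B.~He and Y.~Li. Tile Laplacians under mutual local derivability. arXiv:2612.38823.

\bibitem{HMT} P.~Hege, M.~Moscolari, and S.~Teufel. Finding spectral gaps in quasicrystals. arXiv:2205.10622.

\bibitem{Henley} C.~L. Henley. Sphere packings and local environments in Penrose tilings. \emph{Phys. Rev. B}, 34:797--816, 1986.

\bibitem{KLPS} S.~Klassert, D.~Lenz, N.~Peyerimhoff, and P.~Stollmann. Elliptic operators on planar graphs: unique continuation for eigenfunctions and nonpositive curvature. \emph{Proc. Amer. Math. Soc.}, 134:1549--1559, 2006.

\bibitem{KLS} S.~Klassert, D.~Lenz, and P.~Stollmann. Discontinuities of the integrated density of states for random operators on Delone sets. \emph{Comm. Math. Phys.}, 241:235--243, 2003.

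\bibitem{LS} D.~Lenz and P.~Stollmann. An ergodic theorem for Delone dynamical systems and existence of the integrated density of states. \emph{J. Anal. Math.}, 97:1--24, 2005.

\bibitem{Mielke} A.~Mielke. Ferromagnetic ground states for the Hubbard model on line graphs. \emph{J. Phys. A}, 24:L73--L77, 1991.

\bibitem{Porrier} C.~Porrier. HBS tilings extended: state of the art and novel observations. arXiv:2307.14011.

\end{thebibliography}

\end{document}
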